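# Lyapunov Modes and Exact Step Structure for Spatially Periodic Trajectories of Hard Balls

Claude

*Autonomous unpublished manuscript*

> The Lyapunov spectrum is studied for hard-ball trajectories made by repeating a periodic cell through a large box. For every regular periodic orbit, in any dimension, the spectrum has a gapless thermodynamic limit, and the long-wave exponents are linear in the wave number to leading order, with slopes given by a variational problem. A honeycomb orbit is proved to have the pattern of transverse and longitudinal steps seen in simulations of hard-disk fluids, with slopes in closed form. The spectrum of the square orbit of Taniguchi, Dettmann and Morriss is reduced to one explicit quartic. For chaotic trajectories of a two-disk cell with finite horizon, the $j$-th smallest positive exponent of the $N$-disk system is proved to be of order $\sqrt{j/N}$.

## 1. Introduction

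The Lyapunov spectrum of a many-particle system records its instabilities on all scales, from single collisions to perturbations as wide as the container. Hard balls with periodic boundary conditions are a natural place to study it, because their tangent dynamics is known exactly.

Simulations of hard disks showed that the smallest positive exponents form steps, and that the corresponding tangent vectors are plane waves, called Lyapunov modes [2,3]. Later simulations gave a precise rule [4,5]. Each wave vector $k$ contributes one transverse exponent $c_{\rm T}|k|$ and two longitudinal exponents $c_{\rm L}|k|$, and only the longitudinal modes propagate. In a rectangular box the steps have lengths 4 and 8, or 2 and 4 when $k$ is parallel to a side. The spectrum reconstructed from this rule meets zero with a power close to $1/2$ [4]. Theoretical explanations have replaced the dynamics by random matrices [6,7] or used a kinetic closure [8,9]. The kinetic work identifies the modes as Goldstone modes and leads to an approximate $3\times3$ quadratic eigenvalue problem. On the rigorous side, the nontrivial exponents are known to be nonzero almost everywhere [10], but those theorems do not estimate them.

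Taniguchi, Dettmann and Morriss [1] avoided approximations by working on one periodic orbit, in which every disk runs round a square. Using the block cyclic method of Ref. [11], they reduced its spectrum to $16\times16$ matrices and deduced its thermodynamic limit. The eigenvalues, and most of the symmetries behind the steps, were found numerically. The steps differed from those of the fluid, and it was left open whether periodic orbits can account for the observed ones.

In this paper we show that they can. Sections 2 and 3 treat all regular periodic orbits and derive their Lyapunov modes. Sections 4 and 5 give an orbit that obeys the rule of Refs. [4,5], and solve the orbit of Ref. [1], which turns out to be degenerate. Section 6 removes the periodicity in time and proves the power $1/2$ along chaotic trajectories. All trajectories considered are periodic in space, while the perturbations are arbitrary.

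## 2. Tangent Space Dynamics of Spatially Periodic Trajectories

Consider balls of unit mass and diameter $\sigma$ in dimension $d\ge2$. Let $\Lambda$ be a lattice whose nonzero vectors are longer than $\sigma$, and take a trajectory of $n$ balls in the cell $\mathbb R^d/\Lambda$. For a sublattice $\Lambda'$, repeating the cell gives a trajectory of $N=n[\Lambda:\Lambda']$ balls in the box $\mathbb R^d/\Lambda'$.

We assume that the trajectory is *regular*: every ball keeps colliding, collisions neither graze nor accumulate, and no ball is in two collisions at once. Disjoint pairs may collide simultaneously. The letter $C$ denotes positive constants that may change from line to line.

Write $x_j=\delta q_j$ and $y_j=\delta p_j$. In free flight $\dot x_j=y_j$ and $\dot y_j=0$. Suppose balls $j$ and $l$ collide with unit normal $\nu$ and incoming relative velocity $w$. The sums $x_j+x_l$ and $y_j+y_l$ are unchanged, while the differences $x_{jl}=x_j-x_l$ and $y_{jl}=y_j-y_l$ transform as [2]

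$$
x_{jl}\to Rx_{jl},\qquad y_{jl}\to R(y_{jl}+Kx_{jl}),\tag{1}
$$

where

$$
R=I-2\nu\nu^\top,\qquad K=\frac{2|w\cdot\nu|}{\sigma}V^\top V,\qquad V=I-\frac{w\nu^\top}{w\cdot\nu}.
$$

The matrix $K$ is nonnegative, and its kernel is spanned by $w$.

Join the successive contact points of ball $j$ by segments traversed at constant velocity. Call this path $\bar q_j(t)$ and its velocity $\bar v_j$. We look for perturbations $e^{ik\cdot\bar q_j(t)}(x_j,y_j)$, where the new $(x_j,y_j)$ is the same for all $\Lambda$-translates of a ball. Two colliding balls have the same phase, so rule (1) is unchanged. Free flight becomes

$$
\nabla x=y,\qquad \nabla y=0,\qquad (\nabla z)_j\equiv\dot z_j+i(k\cdot\bar v_j)z_j ,\tag{2}
$$

with $x,y\in\mathbb C^{dn}$. By the discrete Fourier transform, the tangent dynamics of the box is the direct sum of these systems over $k\in\Lambda'^*/\Lambda^*$. Here $\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\mathbb Z\}$.

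Call a piecewise smooth curve $z(t)\in\mathbb C^{dn}$ *admissible* if it is continuous during flights and obeys the position part of the collision rule. On a given time interval define its energy

$$
E(z)=\int|\nabla z|^2dt+\frac12\sum_{\text{collisions}}z_{jl}^*Kz_{jl},\tag{3}
$$

using incoming values in the sum. Let $E(z,z')$ be the associated Hermitian form. If $(x,y)$ is a solution, then $z^*y$ has derivative $(\nabla z)^*\nabla x$ in flight and jumps by $\frac12z_{jl}^*Kx_{jl}$ at a collision. Hence

$$
E(z,x)=\big[z^*y\big]_{\text{initial}}^{\text{final}}.\tag{4}
$$

Taking $z=x$ shows that $x^*y$ never decreases, which is the classical monotonicity of hard-ball dynamics [12,13]. Equation (4) also shows that a solution minimizes $E$ among admissible curves with the same end values. Finally, it shows that $x^*y'-y^*x'$ is conserved for any two solutions, so the exponents at each $k$ come in opposite pairs. We denote their upper half by $\lambda_1(k)\ge\dots\ge\lambda_{dn}(k)\ge0$. As in Ref. [1], "spectrum" means the upper half.

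A solution with $y\equiv0$ is called *neutral* [12]. Neutral solutions are the curves of zero energy, they have constant norm, and they form a vector space $\mathcal N(k)$.

## 3. Reduced Matrix and Lyapunov Modes of a Periodic Orbit

Let the cell trajectory have period $T$, with no collision at $t=0$. Equations (1) and (2) over one period define a $2dn\times2dn$ matrix $M(k)$, analytic in $k$. The exponents are $T^{-1}\ln|\mu|$, where $\mu$ runs over its eigenvalues.

**Result 1.** *For every regular periodic orbit, exactly $\dim\mathcal N(k)$ of the $\lambda_a(k)$ vanish. As the shortest vector of $\Lambda'$ tends to infinity, the spectrum converges in distribution to*

$$
F(\lambda)=\frac1{dn}\sum_{a=1}^{dn}\operatorname{mes}\{k:\lambda_a(k)\le\lambda\},\tag{5}
$$

*where* mes *is the normalized volume on $\mathbb R^d/\Lambda^*$. The largest exponent converges to $\max_k\lambda_1(k)<\infty$.*

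To prove the first statement, note that if $x$ is neutral then $(tx,x)$ is a solution. So $M(k)$ preserves $\mathcal N(k)\oplus\mathcal N(k)$ and has only eigenvalues of modulus one there. It also preserves the orthogonal complement, because $x^*y'-y^*x'$ is conserved. An eigenvector with $|\mu|=1$ has $E=0$ by (4), so it is neutral and cannot lie in the complement.

The remaining statements follow as in Ref. [1]. The $\lambda_a(k)$ are continuous. The allowed $k$ become equidistributed, because $e^{ik\cdot b}$ averages to zero over them for every $b\in\Lambda\setminus\Lambda'$.

We now turn to long waves. Let $\mathcal P$ be the space of $T$-periodic neutral solutions at $k=0$, and let $r=\dim\mathcal P$. It contains the space and time translations $u_j=\xi-\theta v_j$, where $v_j$ is the velocity of ball $j$, $\xi\in\mathbb R^d$ and $\theta\in\mathbb R$. Thus $r\ge d+1$. For real $k$, $\omega$ and real $u\in\mathcal P$ define

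$$
Q_{k,\omega}(u)=\frac1{nT}\inf_z\Big\{\int_0^T\sum_j\big|\dot z_j+(\omega+k\cdot\bar v_j)u_j\big|^2dt+\frac12\sum_{\text{collisions}}z_{jl}^\top Kz_{jl}\Big\},\tag{6}
$$

where $z$ is real, admissible and $T$-periodic. This is the analogue of a cell problem in Bloch-wave homogenization [14].

The infimum is the squared distance from a fixed subspace to a vector that is bilinear in $(k,\omega)$ and $u$. So $Q$ is a symmetric $r\times r$ matrix of homogeneous quadratic polynomials in $(k,\omega)$. Since $z\cdot u$ is continuous and periodic, $\int\dot z\cdot u\,dt=0$, which gives $Q_{0,\omega}(u)=\omega^2|u|^2/n$. The equation $\det Q_{k,-ic}=0$ therefore has exactly $2r$ roots $c_a(k)$. They are homogeneous of degree one in $k$ and symmetric under $c\to-\bar c$. In Appendix A we prove the following.

**Result 2.** *For every regular periodic orbit, exactly $2r$ eigenvalues of $M(k)$ tend to $1$ as $k\to0$. Uniformly in the direction of $k$, they are*

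$$
\mu_a(k)=\exp T\big[c_a(k)+o(|k|)\big].\tag{7}
$$

*Along any fixed direction, their normalized eigenvectors approach the space of vectors $(u,0)$ with $u\in\ker Q_{k,-ic_a(k)}$.*

These eigenvectors are zero modes modulated by a plane wave, that is, Lyapunov modes. At least $d+1$ of the $\lambda_a(k)$ are $O(|k|)$, so the limiting spectrum of a periodic orbit never has a gap at zero.

We call the orbit *rigid* if it satisfies two conditions:

- (R1) $\dim\mathcal N(0)=d+1$, and $\mathcal N(k)=\{0\}$ for $k\notin\Lambda^*$.
- (R2) $Q_{k,\omega}$ is positive definite for all real $(k,\omega)\neq0$.

For a rigid orbit and $k\ne0$, no root is purely imaginary. So exactly $d+1$ roots, say $c_1,\dots,c_{d+1}$, have positive real part, and $\operatorname{Re}c_a(k)\ge|k|/C$ for them. By (R1), Result 1 and continuity, the spectrum is bounded away from zero apart from these $d+1$ branches near $k=0$. Rescaling $k$ in (7) then gives the whole lower end of the spectrum.

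**Result 3.** *For a rigid orbit with number density $\rho$,*

$$
F(\lambda)\sim\frac{\lambda^d}{d\rho(2\pi)^d}\sum_{a=1}^{d+1}\operatorname{vol}\{k:\operatorname{Re}c_a(k)\le1\}\qquad(\lambda\to0).\tag{8}
$$

*In boxes $\Lambda'=L\Lambda_0$, with $\Lambda_0$ a fixed sublattice, $L$ times the $j$-th smallest positive exponent converges as $L\to\infty$. The limit is the $j$-th smallest of the numbers $\operatorname{Re}c_a(k_0)$ with $a\le d+1$ and $0\ne k_0\in\Lambda_0^*$.*

## 4. Two-Disk Cells and the Polygon Orbits

From now on $d=n=2$, and the two disks have opposite velocities $\pm v$ with $|v|=1$. The copies of disk 1 are at $q(t)+\Lambda$, and those of disk 2 are at $a_0-q(t)+\Lambda$. The point $2q$ moves in the periodic Lorentz gas with scatterers of radius $\sigma$ centred on $a_0+\Lambda$.

Let $a_m$ be the centre of the scatterer hit at collision $m$, and let $\chi_m$ be the angle of incidence. The contact point of the two disks is then $a_m/2$. Flight $m$ follows collision $m$ and has duration $\tau_m$ and velocity $v_m$. On it the two disks have $\bar v_j=\pm\bar v$, where

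$$
\bar v=\frac{b_m}{2\tau_m},\qquad b_m=a_{m+1}-a_m .
$$

We put $\varphi=k\cdot\bar v$ and $\gamma_m=k\cdot b_m/2$.

Write $x_{1,2}=\zeta\pm i\eta$ and $\eta=fv+hv^\perp$, where $v^\perp$ is $v$ rotated by $\pi/2$. Primes denote the corresponding components of $y$. Equation (2) becomes

$$
\dot\zeta=\zeta'+\varphi\eta,\qquad\dot\eta=\eta'-\varphi\zeta,\qquad\dot\zeta'=\varphi\eta',\qquad\dot\eta'=-\varphi\zeta'.\tag{9}
$$

At a collision $K=\kappa_mv^\perp v^{\perp\top}$ with $\kappa_m=4/(\sigma\cos\chi_m)$. So $\zeta,f,\zeta',f'$ are continuous and $(h,h')\to-(h,\,h'+\kappa_mh)$. The collision contributes $2\kappa_mh_m^2$ to $E$, where $h_m$ is the outgoing value of $h$. All these equations are real, so we may take $\zeta$ and $\eta$ real.

By a *loop* we mean five successive flights with the following two properties:

- Their vectors $b_m$ read $b,b',b'',b,b'$, where $b,b'$ is a basis of $\Lambda$ and $b+b'+b''=0$.
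- Flights with different $b_m$ have non-parallel velocities.

We now show that *every regular periodic orbit containing a loop is rigid*.

On a curve of zero energy, $h=0$ at each collision, and flight $m$ multiplies $\zeta+i\eta$ by $e^{-i\gamma_m}$. For $k=0$ this leaves only constant $(\zeta,f)$, so $\dim\mathcal N(0)=3$. Call a flight *active* if $\sin\gamma_m\ne0$. An inactive flight multiplies $(\zeta,f)$ by $\pm1$. On an active flight the number $\zeta\cdot v^\perp+ih$ is real at both ends, so it vanishes, and $\zeta\parallel v_m$ at both ends.

If $k\notin\Lambda^*$, at most one of $b,b',b''$ is inactive. The loop then contains at least three active flights, and successive ones are non-parallel. Hence $\zeta=0$ at both ends of the second active flight. On that flight $\zeta\cdot v+if$ is imaginary at both ends, so $f=0$ too. Thus no nonzero curve has zero energy over a loop, which proves (R1).

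For (R2), let $\langle\cdot\rangle$ denote the time average, and define a matrix $\Pi$ by $\Pi k=\langle(k\cdot\bar v)v\rangle$. Orient $\nu$ towards disk 1. At a collision $\bar q_1-q=-\sigma\nu/2$, and $v$ jumps by a positive multiple of $\nu$. Integration by parts therefore gives $\langle k\cdot(\bar v-v)\;k\cdot v\rangle\ge0$, so

$$
k\cdot\Pi k\ge\langle(k\cdot v)^2\rangle>0\qquad(k\neq0).\tag{10}
$$

In (6) the source terms of the two disks are $(\omega\xi-\theta\varphi v)\pm(\varphi\xi-\omega\theta v)$. Write $z_{1,2}=z_+\pm z_-$. The functions $z_+$ and $z_-\cdot v$ are continuous and cost nothing at collisions, so minimizing over them replaces their sources by time averages. This leaves

$$
Q_{k,\omega}=|\omega\xi-\theta\,\Pi k|^2+(\omega\theta-\xi\cdot\Pi k)^2+Q_k^\perp(\xi),\tag{11}
$$

$$
Q_k^\perp(\xi)=\frac1T\min_{h}\sum_m\Big[\frac{(h_m+h_{m+1}-\gamma_m\,\xi\cdot v_m^\perp)^2}{\tau_m}+\kappa_mh_m^2\Big],\tag{12}
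$$

where $h_m$ is periodic and the sum covers one period.

Suppose $Q_{k,\omega}=0$ on $(\xi,\theta)$ with $k\ne0$. Then $\gamma_m\,\xi\cdot v_m^\perp=0$ for every $m$. A loop has two non-parallel flights with $\gamma_m\neq0$, so $\xi=0$. Equation (10) then gives $\theta=0$. The case $k=0$ is immediate, and (R2) follows.

The simplest two-disk orbits are polygons. Fix $\ell>\sigma$ and $J=3$ or $4$. Let $e_m$ be the unit vector at angle $2\pi m/J$, put $a_m=\ell e_m$, and let $\Lambda$ be generated by the $b_m$. Let $2q$ run round the polygon with vertices $(\ell-\sigma)e_m$. The reflection law holds by symmetry. No other collision occurs, since the polygon lies within distance $\ell-\sigma$ of the origin, with equality only at its vertices, and all scatterer centres lie at distance at least $\ell$.

For $J=4$ this is the *square orbit* of Ref. [1]. For $J=3$ the disks run round triangles centred on a honeycomb lattice, and we call it the *honeycomb orbit*. In both cases $\cos\chi_m=\sin(\pi/J)$ and $\tau=(\ell-\sigma)\sin(\pi/J)$. With $Z=\ell/(\ell-\sigma)>1$ we get

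$$
\bar v=Zv,\qquad\Pi=\frac Z2I,\qquad g\equiv\kappa\tau=\frac4{Z-1}.\tag{13}
$$

## 5. Lyapunov Spectra of the Polygon Orbits and their Step Structures

The honeycomb orbit contains a loop, so it is rigid. It fits into rectangular boxes with sides $3\ell N_1$ and $\sqrt3\,\ell N_2$, which hold $4N_1N_2$ disks.

**Result 4.** *Put $s=\sqrt{(Z+5)/(Z+3)}$ and*

$$
c_{\rm T}=\sqrt{\frac{3Z(Z+1)}{4(Z+3)}},\qquad c_{\rm L}=\frac Z4\sqrt{(s-1)(s+3)},\qquad c_{\rm P}=\frac Z4\sqrt{(s+1)(3-s)}.\tag{14}
$$

*For small $k\ne0$ the honeycomb orbit has three small exponents:*

- *$\lambda_2(k)\sim c_{\rm T}|k|$. Its mode does not propagate, and in the limit $k\to0$ it is transverse ($\xi\perp k$, $\theta=0$).*
- *$\lambda_3(k)=\lambda_4(k)\sim c_{\rm L}|k|$. In the limit their modes combine a longitudinal displacement with a time shift ($\xi\parallel k$, $\theta\neq0$) and propagate with velocities $\pm c_{\rm P}$.*

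*The exponents are exactly equal at the wave vectors $(\pm k_x,\pm k_y)$. Moreover $F(\lambda)\sim(c_{\rm T}^{-2}+2c_{\rm L}^{-2})\lambda^2/(8\pi\rho)$.*

In a large rectangular box the spectrum therefore ends in exactly flat transverse steps of length 4 and longitudinal steps of length 8, followed by three zeros. The lengths are 2 and 4 when $k$ is parallel to a side, and distinct steps may coincide for special boxes. This is the classification found numerically in Ref. [5].

To prove Result 4, let $\xi_\parallel$ and $\xi_\perp$ be the components of $\xi$ along and across $k$. If $v_m$ makes the angle $\vartheta_m$ with $k$, then

$$
\gamma_m\,\xi\cdot v_m^\perp=\tfrac12Z\tau|k|\,\big(\xi_\perp+\xi_\perp\cos2\vartheta_m-\xi_\parallel\sin2\vartheta_m\big).
$$

The minimization in (12) multiplies the mean square of a Fourier component $e^{im\psi}$ of this sequence by $g/(g+|1+e^{i\psi}|^2)$. This factor is $1/Z$ for the constant part. It is $4/(Z+3)$ for the oscillating part, which has $\psi=\pm4\pi/3$. Hence

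$$
Q_k^\perp(\xi)=|k|^2\Big[\frac Z4\,\xi_\perp^2+\frac{Z^2}{2(Z+3)}\,|\xi|^2\Big].\tag{15}
$$

By (11), $Q$ is the sum of $(\omega^2+c_{\rm T}^2|k|^2)\xi_\perp^2$ and a form in $(\xi_\parallel,\theta)$ with matrix

$$
\begin{pmatrix}\omega^2+\frac14Z^2s^2|k|^2&-Z\omega|k|\\-Z\omega|k|&\omega^2+\frac14Z^2|k|^2\end{pmatrix}.
$$

With $\omega=-iZ|k|\hat c/2$, its determinant vanishes when $\hat c^4+(3-s^2)\hat c^2+s^2=0$. Since $1<s<3$, this gives the four roots $c=(\pm c_{\rm L}\pm ic_{\rm P})|k|$. Also $c_{\rm L}^2<Z^2/(4(Z+3))<c_{\rm T}^2$. Results 2 and 3 now give the asymptotic statements.

For the exact equalities, recall that (9) is real, so the eigenvalues of $M(k)$ are closed under complex conjugation. The six roots are distinct. Hence for small $k$ the transverse eigenvalue is real and the two longitudinal ones are conjugate. Conjugating (2) sends $k$ to $-k$. Finally, the orbit is invariant under reflection in the $e_0$ axis combined with time reversal. This sends $k_y$ to $-k_y$ and reverses the signs of the exponents, which by pairing leaves them unchanged. This completes the proof.

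The square orbit can be solved at every wave vector. Put

$$
\alpha=\cos\ell k_x,\qquad\beta=\cos\ell k_y,\qquad A=\tfrac12(\alpha+\beta),\qquad B=\tfrac12(\alpha-\beta).
$$

**Result 5.** *The exponents of the square orbit are $\frac1{2\tau}\big|\ln|X+\sqrt{X^2-1}\,|\big|$, where $X$ runs over the four roots of*

$$
\begin{aligned}\Phi(X)={}&(X-\alpha)^2(X-\beta)^2+g\big[(1-\alpha X)(X-\beta)^2+(1-\beta X)(X-\alpha)^2\big]\\&+\frac{g^2}4\big[(X-A)^2(3-A^2-2AX)+B^2(4+A^2-2AX-3X^2)\big].\end{aligned}\tag{16}
$$

*In the box with $2N_1\times2N_2$ disks, exactly $4\gcd(N_1,N_2)-1$ exponents of the spectrum vanish.*

Equation (16) is derived in Appendix B. In the notation of Ref. [1], $g=4v\tau/\sigma$, and the matrices printed there correspond to $\sigma=1$.

To count the zeros we use Result 1. The flights form two families, one along each diagonal, and the argument of Section 4 gives three cases:

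- If both families are active, then $\mathcal N(k)=\{0\}$.
- If exactly one is active, the only constraint on $(\zeta,f)$ is that $\zeta$ lie along its diagonal, so $\dim\mathcal N(k)=2$.
- If neither is active, then $k\in\Lambda^*$ and $\dim\mathcal N(k)=3$.

The group $\Lambda/\Lambda'$ has order $2N_1N_2$, and each of $(\ell,\pm\ell)$ has order $2\operatorname{lcm}(N_1,N_2)$ in it. So each family is inactive for $\gcd(N_1,N_2)$ allowed wave vectors, including $k=0$. The total is $3+4(\gcd(N_1,N_2)-1)$, as stated.

For $(N_1,N_2)=(12,12)$ and $(24,6)$ the count is 47 and 23. These are the lengths of the last plateaus reported in Ref. [1], where most of these exponents were described as small but nonzero. They all vanish exactly. The square orbit is thus not rigid, because its flights have only two directions, and Result 3 does not apply to it.

A $16\times16$ block $\mathcal M(\phi_1,\phi_2)$ of Ref. [1] collects the two wave vectors $\ell k=(\phi_1/2,\phi_2/2)$ and $(\phi_1/2+\pi,\phi_2/2)$. The polynomial $\Phi$ is symmetric in $\alpha,\beta$ and invariant under $(\alpha,\beta,X)\to-(\alpha,\beta,X)$. So the exponents of the block depend only on the unordered pair $|\cos(\phi_1/2)|$, $|\cos(\phi_2/2)|$. This proves the three symmetries $\phi_1\to2\pi-\phi_1$, $\phi_2\to2\pi-\phi_2$ and $\phi_1\leftrightarrow\phi_2$ that were checked numerically there.

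## 6. Lyapunov Spectrum of Chaotic Trajectories

Keep the cell of the honeycomb orbit and take $2/\sqrt3<\ell/\sigma<4/3$. The scatterers of the Lorentz gas are then disjoint and the horizon is finite, so $0<\tau_{\min}\le\tau_m\le\tau_{\max}<\infty$. By Sinai's theorem [16], the flow modulo $\Lambda$ is ergodic for the Liouville measure and has a positive exponent.

The collision measure has density proportional to $\cos\chi$, so $\ln(1+\kappa_m)$ is integrable. The Oseledets theorem therefore defines almost surely constant exponents $\lambda_a(k)$, bounded uniformly in $k$. Take $k$ in the Brillouin zone, so that $|k|$ is its distance from $\Lambda^*$. In Appendix C we prove

$$
|k|/C\le\lambda_4(k)\le\lambda_3(k)\le\lambda_2(k)\le C|k|.\tag{17}
$$

At $k=0$ there are three zeros and the positive exponent of the Lorentz gas. In a box $L\Lambda_0$, the $j$-th shortest nonzero allowed wave vector has length between two constant multiples of $\sqrt j/L$. Since $N$ is proportional to $L^2$, (17) gives the following.

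**Result 6.** *Repeat a Liouville-typical trajectory of this cell through the boxes $L\Lambda_0$. The spectrum $\lambda_1\ge\dots\ge\lambda_{2N}$ of the $N$-disk system has exactly three zeros, and*

$$
C^{-1}\sqrt{j/N}\le\lambda_{2N-2-j}\le C\sqrt{j/N},\qquad1\le j\le2N-3,\tag{18}
$$

*with $C$ independent of $j$ and $N$.*

In particular, the smallest positive exponent is of the order of the inverse box length. These are infinite-time exponents of a deterministic chaotic trajectory.

## 7. Conclusion and Remarks

We have extended the thermodynamic limit of Ref. [1] from one orbit to all regular periodic orbits of hard balls, and determined their long-wave exponents. Equation (6) is an exact counterpart, on such orbits, of the approximate eigenvalue problems of Refs. [8,9]. The honeycomb orbit shows that the observed multiplicities, polarizations and propagation occur in Newtonian hard-disk dynamics without any statistical assumption. The square orbit behaves differently because it has whole lines of zero exponents in wave-vector space.

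Spatially periodic trajectories have measure zero in the phase space of $N$ balls, so nothing is proved here about the equilibrium fluid itself. The slopes depend on the orbit: the honeycomb has $c_{\rm L}<c_{\rm T}$, whereas the dense fluids of Refs. [4,5] have the opposite order. Rigidity has been verified only for two-disk cells. For chaotic trajectories we obtain the order of every exponent, but the limiting slopes, and with them the individual steps, remain open.

## Appendix A. Long-Wave Limit of the Reduced Matrix

In this appendix we prove Result 2. Write $M(k)$ in $dn\times dn$ blocks $M_{11},M_{12},M_{21},M_{22}$. A solution with $x(0)=x(T)=0$ has $E=0$ by (4), so it vanishes. Hence $M_{12}$ is invertible for real $k$, and for complex $k$ near $0$.

Put $p=(k,\omega)$ and $\mu=e^{i\omega T}$. For the solution with $x(0)=x_0$ and $x(T)=\mu x_0$, define $H(p)x_0=\mu^{-1}y(T)-y(0)$. Then

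$$
H=\mu^{-1}\big[M_{21}-(M_{22}-\mu)M_{12}^{-1}(M_{11}-\mu)\big]
$$

is analytic near $p=0$, and

$$
\det(M-\mu)=\pm\mu^{dn}\det M_{12}\,\det H.\tag{A1}
$$

This is a form of Hill's formula [15].

Let $p$ be real, and let $E_p$ be the energy (3) on $[0,T]$ with $k\cdot\bar v_j$ replaced by $\varphi_j=\omega+k\cdot\bar v_j$. Substituting $x=e^{i\omega t}z$ and using (4), we find

$$
x_0^*H(p)x_0=\min\{E_p(z):z\text{ admissible},\ z(0)=z(T)=x_0\}.
$$

So $H(p)$ is Hermitian and nonnegative. The kernel of $H(0)$ is $\mathcal P$, which we complexify and identify with its initial values. Let $S(p)$ be the Schur complement of $H(p)$ on $\mathcal P$. It is analytic near $0$, and there $\det H$ equals $\det S$ times a nonvanishing factor. For small real $p$,

$$
u^*S(p)u=\min\{E_p(u+z):z\text{ admissible and periodic},\ z(0)\perp\mathcal P\}.\tag{A2}
$$

For these $z$ we have $|z(0)|^2\le C\,z(0)^*H(0)z(0)\le CE_0(z)$. Collisions preserve $|z|$, so $\sup_t|z|^2\le CE_0(z)$.

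The square root of $E_p(u+z)$ is a Hilbert norm of the vector formed by $\dot z_j+i\varphi_ju_j+i\varphi_jz_j$ and the collision terms of $z$. Dropping $i\varphi_jz_j$ changes this norm by at most $C|p|E_0(z)^{1/2}$. With or without that term, comparison with $z=0$ shows that we need only consider $E_0(z)^{1/2}\le C|p||u|$. The square roots of the two minima are therefore $O(|p||u|)$ and differ by $O(|p|^2|u|)$.

Without that term, the substitution $z\to iz$ turns (A2) into (6). The constraint $z(0)\perp\mathcal P$ is then immaterial, since adding an element of $\mathcal P$ to $z$ changes nothing. Thus

$$
S(p)=nT\,Q_p+O(|p|^3).\tag{A3}
$$

By analyticity, (A3) also holds for complex $p$.

At $k=0$, $\det S$ has a zero of order exactly $2r$ at $\omega=0$. By (A1), exactly $2r$ eigenvalues tend to $1$. Moreover,

$$
|k|^{-2r}\det S(k,|k|\omega)-(nT)^r\det Q_{k/|k|,\,\omega}\to0,
$$

uniformly in the direction of $k$ and in bounded complex $\omega$. Hurwitz's theorem and compactness of the unit sphere give (7).

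An eigenvector $(x,y)$ satisfies $Hx=0$. Hence $x=u+O(|k||u|)$ with $Su=0$, and $y=M_{12}^{-1}(\mu-M_{11})x=O(|k||u|)$. Dividing $Su=0$ by $|k|^2$ and using (A3) gives the statement about eigenvectors.

## Appendix B. Characteristic Polynomial of the Square Orbit

In this appendix we derive (16). For the square orbit $v_{m+1}=v_m^\perp$. Let $U_m=(\zeta\cdot v_m,\,f,\,\zeta\cdot v_m^\perp,\,h)^\top$ just after collision $m$. At the end of flight $m$, the components of $x_1$ along $v_m$ and $v_m^\perp$ are $-U^{(3)}_{m+1}+iU^{(2)}_{m+1}$ and $U^{(1)}_{m+1}-iU^{(4)}_{m+1}$.

The least energy of that flight is $2\tau^{-1}|e^{i\gamma_m}x_1(\text{end})-x_1(\text{start})|^2$. With $\mathsf e=(0,0,0,1)^\top$ this gives

$$
\frac\tau2E=\sum_m\big[|O_mU_{m+1}-U_m|^2+g(\mathsf e\cdot U_m)^2\big],
$$

$$
O_m=\begin{pmatrix}0&-\sin\gamma_m&-\cos\gamma_m&0\\0&\cos\gamma_m&-\sin\gamma_m&0\\\cos\gamma_m&0&0&\sin\gamma_m\\\sin\gamma_m&0&0&-\cos\gamma_m\end{pmatrix}.
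$$

The matrix $O_m$ is orthogonal. Solutions are stationary points of $E$, so they satisfy

$$
O_mU_{m+1}+O_{m-1}^\top U_{m-1}=(2+g\,\mathsf e\mathsf e^\top)U_m.\tag{B1}
$$

Both solution spaces have dimension 8, so (B1) is equivalent to the tangent dynamics.

Since $\gamma_{m+2}=-\gamma_m$, we have $O_{m+2}=\Sigma O_m\Sigma$ with $\Sigma=\operatorname{diag}(1,-1,1,-1)$. The map $(U_m)\mapsto(-\Sigma U_{m+2})$ therefore acts on solutions, and its square is the period map. Put $W=-O_0O_1\Sigma$ and $\mathsf e'=O_0\mathsf e$. By (B1) at $m=0,1$, an eigenvector of this half-period map with eigenvalue $\mu$ corresponds to a null vector $(U_0,O_0U_1)$ of

$$
\mathcal H=\begin{pmatrix}2+g\,\mathsf e\mathsf e^\top&-1-\mu^{-1}W^\top\\-1-\mu W&2+g\,\mathsf e'\mathsf e'^\top\end{pmatrix}.
$$

Multiplying the first block row by $\mu$ gives the linear pencil that defines the half-period map. Hence $\mu^4\det\mathcal H$ is proportional to its characteristic polynomial.

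Multiplying out $W$ shows that it preserves the two planes $U^{(3)}=\pm U^{(1)}$, $U^{(4)}=\pm U^{(2)}$. It rotates them by the angles $\phi_\pm=\gamma_0\pm\gamma_1$, where $\phi_+=-\ell k_x$ and $\phi_-=\ell k_y$. In each plane the component of $\mathsf e$ has squared length $1/2$, and the component of $-\mathsf e'$ is obtained from it by a rotation through $\gamma_0$.

Take $\mu=e^{i\Omega}$ with generic real $\Omega$, and put $X=\cos\Omega$ and $\mathcal L=2-\mu W-\mu^{-1}W^\top$. The eigenvalues of $\mathcal L$ are $4\sin^2\psi$, where $\psi$ takes the four values $(\Omega\pm\phi_+)/2$ and $(\Omega\pm\phi_-)/2$. At $g=0$,

$$
\det\mathcal H=\det\mathcal L=16(X-\alpha)^2(X-\beta)^2,\qquad\mathcal H^{-1}=\begin{pmatrix}2&1+\mu^{-1}W^\top\\1+\mu W&2\end{pmatrix}\mathcal L^{-1}.
$$

The terms in $g$ have rank two, so in general

$$
\det\mathcal H=\det\mathcal L\;\big[(1+gG_1)^2-g^2|G_2|^2\big],\tag{B2}
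$$

where $G_1=2\mathsf e^\top\mathcal L^{-1}\mathsf e=2\mathsf e'^\top\mathcal L^{-1}\mathsf e'$ and $G_2=\mathsf e'^\top(1+\mu W)\mathcal L^{-1}\mathsf e$. In the eigenbasis of $W$,

$$
G_1=\frac18\sum\frac1{\sin^2\psi},\qquad|G_2|=\frac18\Big|\sum e^{\pm i(\phi/2-\gamma_0)}\frac{\cos\psi}{\sin^2\psi}\Big|.
$$

The sums run over $\phi\in\{\phi_+,\phi_-\}$ and both signs, with $\psi=(\Omega\pm\phi)/2$. Use $\phi_\pm/2-\gamma_0=-\phi_\mp/2$ and combine the two signs. This gives

$$
2G_1=\frac{1-\alpha X}{(X-\alpha)^2}+\frac{1-\beta X}{(X-\beta)^2},
$$

$$
32|G_2|^2=\sum_\pm(1\pm X)(1\pm\alpha)(1\pm\beta)\Big[\frac{2\mp(X+\alpha)}{(X-\alpha)^2}+\frac{2\mp(X+\beta)}{(X-\beta)^2}\Big]^2 .
$$

Expanding the squares, we obtain

$$
4(G_1^2-|G_2|^2)=\frac{3-\alpha\beta-2AX}4\Big[\frac1{(X-\alpha)^2}+\frac1{(X-\beta)^2}\Big]+\frac{P(X)}{(X-\alpha)^2(X-\beta)^2},
$$

where the cross terms give

$$
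P(X)=-AX^3+\big(\tfrac32+\tfrac72\alpha\beta-2A^2\big)X^2-3AX+4A^2-\tfrac52\alpha\beta-\tfrac12\alpha^2\beta^2 .
$$

Substituting in (B2) and using $\alpha\beta=A^2-B^2$ yields $\det\mathcal H=16\,\Phi(X)$. This is an identity of Laurent polynomials, so it holds for all $\mu\ne0$ with $X=(\mu+\mu^{-1})/2$. The half period is $2\tau$, and the formula for the exponents follows.

## Appendix C. Bounds along Chaotic Trajectories

In this appendix we prove (17). Put $\epsilon=|k|>0$. We have $|\varphi|\le C\epsilon$ and $\kappa_m\ge4/\sigma$.

*Upper bound.* The exponents are bounded, so it suffices to treat small $\epsilon$. We use the Lyapunov–Perron method, with the norm $\|Y\|=\sup_te^{-\delta|t|}|Y(t)|$. The vector $Y=(\zeta,f,\zeta'/\epsilon,f'/\epsilon)\in\mathbb R^6$ is continuous at collisions. By (9) it obeys a linear equation with

$$
|\dot Y|\le C(\epsilon|Y|+|h|+|h'|).\tag{C1}
$$

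The remaining equations are $\dot h=h'+F_1$ and $\dot h'=F_2$, where $F_1,F_2$ are linear in $Y$ and bounded by $C\epsilon|Y|$. Eliminating $h'$ gives

$$
\Big(\kappa_m+\frac1{\tau_m}+\frac1{\tau_{m-1}}\Big)h_m+\frac{h_{m+1}}{\tau_m}+\frac{h_{m-1}}{\tau_{m-1}}=O\big(\epsilon\sup|Y|\big),
$$

where the supremum is over the two adjacent flights. The ratio of the off-diagonal sum to the diagonal entry is at most $(1+2\tau_{\min}/\sigma)^{-1}<1$. So for $\delta$ below a fixed threshold, each $Y$ of finite norm determines a unique $(h,h')$ of finite norm, and $\|h\|+\|h'\|\le C\epsilon\|Y\|$. Here $h'$ is controlled by the end values of $h$ on each flight, because $\tau_m\ge\tau_{\min}$.

Insert this $(h,h')$ in $Y(t)=Y(0)+\int_0^t\dot Y\,dt'$. By (C1), the integral is a linear operator on $Y$ of norm at most $C\epsilon/\delta$. With $\delta=2C\epsilon$ there is a solution of finite norm for every $Y(0)$. These solutions form a six-dimensional space and grow at most like $e^{\delta|t|}$ in both time directions. By the Oseledets theorem, at least six of the eight exponents lie in $[-\delta,\delta]$. Hence $\lambda_2(k)\le2C\epsilon$.

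*Lower bound.* Trajectories near the honeycomb orbit perform a loop, so by ergodicity loops occur with positive frequency. For $D\ge1$, let $\mathcal E_D$ be the infimum of $E(x)/|k|$. It is taken over all $k\ne0$ in the closed zone and all admissible curves on $[-D/|k|,0]$ with real $\zeta,\eta$ and $|x(0)|=1$. This function of the trajectory is nondecreasing in $D$.

We claim that almost surely $\mathcal E_D>0$ for large $D$. Choose $D$ so that all these intervals contain a fixed loop, and suppose that $E(x)/|k|\to0$ along a sequence. If a subsequence of the wave vectors has a nonzero limit, then a subsequence of the curves converges on the loop to a nonzero curve of zero energy. Section 4 excludes this. We may therefore assume $\epsilon\to0$ and $k/\epsilon\to\hat k$.

On $[-1/\epsilon,0]$ we have $\int|\nabla x|\,dt\le(E/\epsilon)^{1/2}\to0$, so $|x|\to1$ uniformly. Also $h_m^2\le CE$, so $h\to0$ uniformly. As functions of $\epsilon t\in[-1,0]$, the variables $\zeta$ and $f$ are within $o(1)$ of uniformly Lipschitz functions. Along a subsequence they converge uniformly to continuous $\zeta_\infty$ and $f_\infty$ with $|\zeta_\infty|^2+f_\infty^2=1/2$.

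On flight $m$,

$$
|e^{i\gamma_m}x_1(\text{end})-x_1(\text{start})|\le\int_{\text{flight}}|\nabla x|\,dt .
$$

Take the imaginary part of the $v_m^\perp$ component, square, and sum over the flights. With $\zeta$ evaluated at the end of each flight, this gives

$$
\sum_m\sin^2\gamma_m\,(\zeta\cdot v_m^\perp)^2\le CE=o(\epsilon).
$$

By Birkhoff's theorem, the left side divided by $\epsilon$ tends to $\int_{-1}^0\zeta_\infty\cdot\mathcal B\zeta_\infty$. Here $\mathcal B$ is the mean, per unit time, of the sum of $\frac14(\hat k\cdot b_m)^2v_m^\perp v_m^{\perp\top}$ over flights. Each loop contributes a positive definite matrix, so $\mathcal B>0$. Hence $\zeta_\infty\equiv0$, and $f_\infty$ is a nonzero constant.

On the other hand, $\dot\zeta=\varphi\eta+\operatorname{Re}\nabla x_1$. Integrating and using Birkhoff's theorem again gives

$$
\zeta_\infty(0)-\zeta_\infty(-1)=f_\infty\Pi\hat k .
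$$

The right side is nonzero by (10), which holds equally for infinite-time averages. This contradiction proves the claim.

We can now fix $D$ and $c_0>0$ such that $\mathcal E_D\ge c_0$ with probability at least $1/2$. Take any nonzero real solution of (9) with $y(0)=0$. By (4), $x^*y$ at time $t$ equals the energy on $[0,t]$. It is therefore nonnegative, and it is at least $c_0|k||x(t)|^2$ on a set of times of density at least $1/2$. Since $|x|$ is continuous and $\frac d{dt}\ln|x|=x^*y/|x|^2$, the solution grows at a rate of at least $c_0|k|/2$. These solutions form a four-dimensional space, so $\lambda_4(k)\ge c_0|k|/2$.
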